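\documentclass[oneside]{scrartcl}
\setkomafont{sectioning}{\bfseries}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Sharp $\sup$-norm drift estimation for ergodic diffusions and the price of adaptation}
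\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar ergodic diffusion is observed continuously up to time $t$. Its drift $b$ is to be estimated on the whole real line, in the $\sup$-norm weighted by a power $\rho_b^q$ of the invariant density. For H\"older classes of any order $\beta>0$ and for every $q>0$, we determine the minimax risk up to a factor $1+o(1)$. The classical rate $(\log t/t)^{\beta/(2\beta+1)}$ holds if and only if $q\ge(\beta+1)/(2\beta+1)$. We then construct one estimator which attains the optimal rate for all $\beta$ and $q$ at once. Finally, we show that no rate-adaptive estimator attains the minimax constant, and above the critical exponent we find the exact factor that is lost.
\end{abstract}

\section{Introduction}
A single trajectory of an ergodic diffusion says little about the drift in regions that it rarely visits. A uniform error over the real line must therefore be weighted, and powers of the invariant density $\rho_b$ are the natural weights. For the weight $\rho_b^2$, Aeckerle-Willems and Strauch \cite{AS18} proved that the minimax rate over H\"older classes is $(\log t/t)^{\beta/(2\beta+1)}$. They attain it by Lepski's method, provided that $\beta+1$ does not exceed a bound fixed in advance through the order of the kernel. The present paper treats the same model and the same classes. Its first contribution is the exact asymptotic minimax risk for every weight $\rho_b^q$, $q>0$. Secondly, we attain all the resulting rates with one estimator, without an upper bound on the smoothness. In a last step, we ask whether the exact constant can be reached adaptively. It cannot, and for a range of weights containing all $q\ge1$ we compute the smallest possible loss.

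For inference from continuous observations in general, see \cite{Kut04}. Adaptive drift estimation goes back to Spokoiny \cite{Spo00} for the pointwise risk and to Dalalyan \cite{Dal05}, who obtained sharp adaptivity in a weighted $L^2$-norm. The $\sup$-norm analysis of \cite{AS18} has been extended to multivariate and to kinetic diffusions in \cite{AS22,DS21}, at the level of rates. Brutsche and Rohde \cite{BR22} found sharp constants for \emph{testing} a drift in a weighted $\sup$-norm on a compact interval. We know of no exact constant for estimating the drift in $\sup$-norm, and of no result that identifies the admissible weights.

Exact $\sup$-norm constants originate with Korostelev \cite{Kor93}, and Donoho \cite{Don94} linked them to optimal recovery. Our choice of kernel and our minimax lower bound follow their scheme. Density estimation is treated in \cite{KN99}. The closest exact result is that of Ga\"iffas \cite{Gai05} for regression on $[0,1]$, where the bandwidth follows a design density that is bounded away from zero. Here the design density is $\rho_b$, which depends on the parameter and vanishes at infinity. Its tails produce a second regime, with different rates and constants. Related effects of low density on pointwise rates appear in \cite{PR14}. That $\sup$-norm adaptation may cost a constant factor is known in the white noise model from Lepski \cite{Lep92} and Tsybakov \cite{Tsy98}, and our third theorem builds on this idea.

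\subsection*{Basic framework and outline of the paper}
We observe $(X_s)_{0\le s\le t}$, where $X$ is the stationary solution of
\[
\d X_s=b(X_s)\,\d s+\d W_s .
\]
As in the theorems of \cite{AS18}, the diffusion coefficient equals one.

\begin{definition}
For $\CC,A,\gamma>0$, let $\Sigma$ be the set of locally Lipschitz functions $b$ such that $|b(x)|\le\CC(1+|x|)$ for all $x$, and $b(x)\sgn(x)\le-\gamma$ for $|x|>A$.
\end{definition}

For $b\in\Sigma$, the invariant law $\mu$ has density $\rho=\rho_b\propto\exp(2\int_0^\cdot b)$. We write $f=b\rho=\rho'/2$ and $\ell=\log t$.

\paragraph{The estimators}
For $|x|\le\ell^2$, let $\hat\rho(x)$ be the time that the path spends in the cell $[j/t,(j+1)/t)$, $j\in\mathbb Z$, containing $x$. For $|x|>\ell^2$, put $\hat\rho(x)=0$. Fix a smooth $\chi\colon\R\to[0,1]$ which equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For a Schwartz function $K$ and a bandwidth $h$ in the grid $\GG=\{\e^{-j/\ell}:j\in\mathbb N\}\cap[t^{-2},\ell^{-4}]$, set
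\[
K_h(y)=\frac1hK\Big(\frac yh\Big)\chi(\ell^4y),\quad
\hat f_h(x)=\frac1t\int_0^tK_h(X_s-x)\,\d X_s,\quad
f_h(x)=\int K_h(y-x)f(y)\,\d y .
\]
An estimator $F$ of $f$ gives a drift estimator $T[F]$ as follows. On $\hat U=\{\hat\rho\ge\ell^4/t\}$, $T[F]$ is the projection of $F/\hat\rho$ onto $[-\ell^2,\ell^2]$. Elsewhere it is zero.

\paragraph{Exact minimax risk}
Section \ref{sec:pre} provides a concentration inequality for $\hat f_h$ with the exact Gaussian constant, valid down to density levels $\ell^4/t$. It leads to Theorem \ref{thm:exact} in Section \ref{sec:exact}, our main result.

\paragraph{Adaptive drift estimation}
The rate-adaptive procedure is the subject of Section \ref{sec:adapt} (Theorem \ref{thm:adapt}), and the price of adaptation that of Section \ref{sec:price} (Theorem \ref{thm:price}). The three theorems are proved in the appendix.

\section{Preliminaries}\label{sec:pre}
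\begin{definition}
For $\beta>0$, let $m=\lceil\beta\rceil-1$ and $[g]_\beta=\sup_{x\ne y}|g^{(m)}(x)-g^{(m)}(y)|/|x-y|^{\beta-m}$. Let $\Sigma(\beta,\LL)$ be the set of $b\in\Sigma$ such that $\|\rho_b^{(k)}\|_\infty\le\LL$ for $0\le k\le m+1$ and $[\rho_b']_\beta\le\LL$. We call this class \emph{non-degenerate} if $\gamma<\CC(1+A)$ and $\Sigma(\beta,\LL')\neq\emptyset$ for some $\LL'<\LL$.
\end{definition}

These are the classes of \cite{AS18}. Non-degeneracy is the strict form of two conditions necessary for $\Sigma(\beta,\LL)\ne\emptyset$, and it is weaker than the hypothesis of the lower bound in \cite{AS18}. For $p\ge1$ and $q>0$, define
\[
\RR_t(\hat b;\beta,\LL)=\sup_{b\in\Sigma(\beta,\LL)}\Big(\E_b\big\|(\hat b-b)\rho_b^q\big\|_\infty^p\Big)^{1/p},\qquad
\RR_t^*(\beta,\LL)=\inf_{\hat b}\RR_t(\hat b;\beta,\LL),
\]
where the infimum runs over all estimators. Further, let
\[
a=\frac{\beta}{2\beta+1},\qquad q_\beta=\frac{\beta+1}{2\beta+1},\qquad
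\psi_t(\beta)=\begin{cases}(\log t/t)^{a},&q\ge q_\beta,\\ t^{-q\beta/(\beta+1)}(\log t)^{1-q},&q\le q_\beta.\end{cases}
\]
Throughout, $t$ is large. Constants $c$ and the symbols $O,o,\sim,\asymp$ may depend on fixed parameters and kernels. They are uniform in $b$ over the class at hand, and in $x$ and $h$ over the stated ranges.

For $b\in\Sigma$, the formula for $\rho$ gives
\begin{equation}\label{eq:decay}
\rho(z)\le c\rho(y)\e^{-2\gamma|z-y|}\quad\text{if $y$ lies between $0$ and $z$.}
\end{equation}
Since $|b|\le2\CC$ on $[0,1]$ and $\int\rho=1$, we have $\rho(0)\le c$. Hence
\begin{equation}\label{eq:tail}
|x|\le\frac1{2\gamma}\log\frac c{\rho(x)},\qquad |b(x)|\le c\log\frac c{\rho(x)},\qquad \|\rho\|_\infty+\|f\|_\infty\le c .
\end{equation}
Let $U=\{\rho\ge\ell^4/(2t)\}\subseteq[-c\ell,c\ell]$. For $x\in U$ and $|y-x|\le1$,
\begin{equation}\label{eq:local}
|b(y)|\le c\ell,\qquad|\log\rho(y)-\log\rho(x)|\le c\ell|y-x| .
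\end{equation}
The first lemma follows the Dirichlet form approach to Bernstein inequalities of \cite{Wu00,GGW}.

\begin{lemma}\label{lem:bern}
For $b\in\Sigma$, bounded integrable $g$ and $u>0$, with $S_1=\int|g|\sqrt\rho$ and $S_2=\int|g|$,
\[
\P_b\Big(\Big|\frac1t\int_0^tg(X_s)\,\d s-\mu(g)\Big|>c\Big(S_1\sqrt{\frac ut}+S_2\frac ut\Big)\Big)\le2\e^{-u}.
\]
\end{lemma}
\begin{proof}
Let $\bar g=g-\mu(g)$. The Feynman--Kac bound of \cite{Wu00} states that, for $z\in\R$,
\[
\frac1t\log\E_b\exp\Big(z\int_0^t\bar g(X_s)\,\d s\Big)\le\sup\big\{z\mu(\bar g\varphi^2)-\tfrac12\mathcal E:\ \mu(\varphi^2)=1\big\},
\]
where $\varphi$ is locally absolutely continuous with $\mathcal E=\mu(\varphi'^2)<\infty$. By \eqref{eq:decay},
\[
\sqrt{\rho(x)}\,|\varphi(x)-\varphi(0)|\le c\int\e^{-\gamma|x-y|}|\varphi'(y)|\sqrt{\rho(y)}\,\d y .
\]
By Young's inequality, the left side is at most $c\sqrt{\mathcal E}$ in both $L^2$ and $L^\infty$. In particular $|\mu(\varphi)-\varphi(0)|\le c\sqrt{\mathcal E}$, so the same bounds hold for $\sqrt\rho\,\varphi_0$, where $\varphi_0=\varphi-\mu(\varphi)$. Therefore
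\[
|\mu(\bar g\varphi^2)|=|2\mu(\varphi)\mu(g\varphi_0)+\mu(g\varphi_0^2)-\mu(g)\mu(\varphi_0^2)|\le c\big(S_1\sqrt{\mathcal E}+S_2\mathcal E\big).
\]
For $|z|\le1/(4cS_2)$, the supremum is thus at most $c^2z^2S_1^2$. Chernoff's bound concludes the proof.
\end{proof}

\begin{lemma}\label{lem:one}
Fix $k\ge1$. Let $b\in\Sigma$ and $x\in U$, and let $g$ be bounded and vanish outside $[x-2\ell^{-4},x+2\ell^{-4}]$.
\begin{itemize}
\item[(a)] With probability at least $1-2t^{-k}$, $\int_0^tg^2(X_s)\,\d s=(1+O(1/\ell))\,t\rho(x)\|g\|_2^2$.
\item[(b)] For $1\le u\le k\ell$, with probability at least $1-6\e^{-u}$,
\[
\Big|\frac1t\int_0^tg(X_s)\,\d X_s-\int gf\Big|\le(1+c/\ell)\|g\|_2\sqrt{2\rho(x)u/t}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma \ref{lem:bern} for $g^2$, from \eqref{eq:local} and from $t\rho(x)\ge\ell^4/2$. For (b), the martingale $Y=\int_0^\cdot g(X_s)\,\d W_s$ satisfies $\P_b(|Y_t|>\sqrt{2vu},\,\langle Y\rangle_t\le v)\le2\e^{-u}$, and (a) supplies $v$. For the drift part, apply Lemma \ref{lem:bern} to $gb$. Since $\int|gb|\le c\ell\cdot2\ell^{-2}\|g\|_2$, its deviation is at most $c\ell^{-1}\|g\|_2\sqrt{\rho(x)u/t}$, except with probability $2\e^{-u}$.
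\end{proof}

\begin{proposition}[Uniform concentration with exact constant]\label{prop:conc}
Fix a Schwartz function $K$. For a suitable $c$, let $\Omega_u$ be the event that $|\hat\rho-\rho|\le c(\sqrt{\rho\ell/t}+\ell/t)$ on $\R$ and
\[
|\hat f_h(x)-f_h(x)|\le(1+c\ell^{-1/2})\|K\|_2\sqrt{\frac{2\rho(x)(\log(1/h)+u)}{th}}\qquad\text{for all }x\in U,\ h\in\GG .
\]
Then $\P_b(\Omega_u^c)\le c\ell^4\e^{-u}$ for $b\in\Sigma$ and $0\le u\le(p+1)\ell$.
\end{proposition}
\begin{proof}
On each of the $O(t\ell^2)$ cells $Q$, $\rho$ varies by a factor $1+O(\ell^2/t)$. Lemma \ref{lem:bern} with $g=t\mathbf 1_Q$ and level $(p+3)\ell$ gives the bound for $\hat\rho$ on $[-\ell^2,\ell^2]$, except with probability $t^{-p-1}$. Outside this interval, $\rho\le\ell/t$.

Fix $h$ and put $Z=\hat f_h-f_h$. By It\^o's formula,
\[
\hat f_h(x)=\frac1t\int_{X_0}^{X_t}K_h(y-x)\,\d y-\frac1{2t}\int_0^tK_h'(X_s-x)\,\d s ,
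\]
so $Z$ is Lipschitz with constant $ch^{-3}\le ct^6$. As $\rho/(th)\ge t^{-2}$ on $U$, it suffices to consider $x$ in a $t^{-8}$-net of $U$ with at most $t^9$ points. Attach to each such $x$ a nearest point $x'$ of an $(h/\ell)$-net of $U$ with at most $c\ell^2/h$ points.

Lemma \ref{lem:one}(b) at level $\log(1/h)+u$ gives the asserted bound for all $Z(x')$, except with probability $c\ell^2\e^{-u}$. The increment $Z(x)-Z(x')$ corresponds to a function $g$ with $\|g\|_2\le\|K_h'\|_2h/\ell\le c/(\ell\sqrt h)$. Lemma \ref{lem:one}(b) at level $(p+11)\ell$ bounds all increments by $c\ell^{-1/2}\sqrt{\rho(x)/(th)}$, except with probability $6t^{-p-2}$. Finally, sum over the $O(\ell^2)$ bandwidths.
\end{proof}

We put $\Omega=\Omega_{(p+1)\ell}$. If several kernels are in use, we intersect their events. On $\Omega$, we have $\hat U\subseteq U$, $\hat\rho\sim\rho$ on $U$, and $\rho\le2\ell^4/t$ off $\hat U$. Moreover $|b||\hat\rho-\rho|\le c\ell\sqrt{\rho\ell/t}$ on $U$, and $a<1/2$. Hence, on $\Omega$, for every $F$,
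\begin{equation}\label{eq:ratio}
\rho\,|T[F]-b|\le(1+o(1))|F-f|+o\big((\rho\ell/t)^a\big)\quad\text{on }\hat U .
\end{equation}
Two contributions to the risk are always negligible. On $\Omega$ and off $\hat U$, \eqref{eq:tail} gives $\rho^q|b|\le t^{-q+o(1)}=o(\psi_t(\beta))$. Also, all our estimators have loss at most $c\ell^2$, so $\Omega^c$ contributes $O(t^{-p})$ to the $p$-th moment of the loss.

\section{Exact minimax risk wrt weighted $\sup$-norm}\label{sec:exact}
The result involves the optimal recovery constant and the largest density value in the class,
\[
\kappa_\beta=\sup\{g(0):[g]_\beta\le1,\ \|g\|_2\le1\},\qquad\bar\rho=\sup_{b\in\Sigma(\beta,\LL)}\|\rho_b\|_\infty .
\]
For $\beta\le1$, one has $\kappa_\beta=\big((\beta+1)(2\beta+1)/(4\beta^2)\big)^a$; see \cite{Kor93,Don94}. Put
\[
E_t=\kappa_\beta\Big(\frac\LL2\Big)^{\frac1{2\beta+1}}\Big(\frac{2\log t}{(\beta+1)t}\Big)^{a},\qquad D_t=\frac{\CC\beta\log t}{4\gamma(\beta+1)} .
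\]

\begin{theorem}\label{thm:exact}
Let $\beta,q>0$ and $p\ge1$, and let $\Sigma(\beta,\LL)$ be non-degenerate. As $t\to\infty$,
\[
\RR_t^*(\beta,\LL)\sim\begin{cases}
\displaystyle\bar\rho^{\,q-q_\beta}\,\kappa_\beta\Big(\frac\LL2\Big)^{\frac1{2\beta+1}}\Big(\frac{2\log t}{(2\beta+1)t}\Big)^{a},&q>q_\beta,\\[3mm]
E_t^{\,q/q_\beta}\,D_t^{\,1-q/q_\beta},&q\le q_\beta.
\end{cases}
\]
In particular, $\RR_t^*(\beta,\LL)\asymp\psi_t(\beta)$.
\end{theorem}

The bound is approached by the following estimator, which does not depend on $q$.

\paragraph{1.)}
Given $\eps>0$, choose the kernel $K$ of Lemma \ref{lem:or} for the seminorm $[\cdot]_\beta$. Let $M=\LL/2$. For a parameter $\tau\ge1$, which equals one in this section, define
\begin{equation}\label{eq:tuning}
\nu(r)^2=\frac{2\tau r\log(t/r)}{(2\beta+1)t},\qquad h(r)=\Big(\frac{\nu(r)}M\Big)^{\frac2{2\beta+1}},\qquad\xi(r)=Mh(r)^\beta=\frac{\nu(r)}{\sqrt{h(r)}} .
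\end{equation}
For $x\in\hat U$, let $\hat h(x)\in\GG$ be nearest to $h(\hat\rho(x))$, and put $F(x)=\hat f_{\hat h(x)}(x)$.

\paragraph{2.)}
With $r_t=(E_t/D_t)^{1/q_\beta}=t^{-\beta/(\beta+1)+o(1)}$, set
\begin{equation}\label{eq:sharp}
\hat b(x)=T[F](x)\ \text{ if }\hat\rho(x)\ge r_t,\qquad\hat b(x)=-\tfrac12\CC(1+|x|)\sgn(x)\ \text{ otherwise.}
\end{equation}

\begin{remark}
The risk in \cite{AS18} is the case $p=1$, $q=2$. Since $\frac12<q_\beta<1$, the weight $\rho_b$ already gives the classical rate for every $\beta$. For $q>q_\beta$, the hardest location is the mode of $\rho_b$. For $q\le q_\beta$, it lies in the tail, at the level $r_t$ where the data become less informative than the constraints defining $\Sigma$. The bandwidth is smaller there, and this makes the constant jump at $q=q_\beta$.
\end{remark}

\section{Rate-adaptive drift estimation}\label{sec:adapt}
Fix a real Schwartz function $K$ whose Fourier transform equals one near the origin. Then $\int K=1$, and all higher moments of $K$ vanish.

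\paragraph{1.)}
For $x\in\hat U$ and $h\in\GG$, let $I_h(x)$ be the closed interval with centre $\hat f_h(x)$ and half-length
\[
w_h(x)=\|K\|_2\sqrt{2(p+4)\hat\rho(x)\ell/(th)} .
\]

\paragraph{2.)}
Start from $0$ and project successively onto the intervals $I_h(x)$, from the largest $h\in\GG$ to the smallest. Call the result $\tilde f(x)$, and put $\tilde b=T[\tilde f]$.

\medskip
This is a variant of Lepski's method \cite{Lep90} in the interval form of \cite{GN97}. Starting from zero prevents overshooting in the tails, a property also exploited for score estimation in \cite{LFRXS}. Here it yields the correct power of $\log t$ for $q<q_\beta$ without knowledge of $\CC$ and $\gamma$.

\begin{theorem}\label{thm:adapt}
The estimator $\tilde b$, whose only tuning parameter is $p$, satisfies $\RR_t(\tilde b;\beta,\LL)=O(\psi_t(\beta))$ for all $\beta,\LL,q,\CC,A,\gamma>0$.
\end{theorem}

\section{The price of adaptation}\label{sec:price}
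Fix $p,q,\CC,A,\gamma$. Call $\hat b=(\hat b_t)$ \emph{rate-adaptive} if $\RR_t(\hat b;\beta,\LL)=O(\psi_t(\beta))$ for all $\beta,\LL>0$.

Integer orders need a second seminorm, because a smooth function can then exhaust the H\"older constant on arbitrarily short intervals. Let $[g]'_\beta=\inf_{z\in\R}\|g^{(\beta)}+z\|_\infty$ for $\beta\in\mathbb N$, and $[g]'_\beta=[g]_\beta$ otherwise. Define $\kappa_\beta'\ge\kappa_\beta$ like $\kappa_\beta$, with $[\cdot]_\beta'$ in place of $[\cdot]_\beta$. For odd $\beta$, the even part $g_0$ of $g$ satisfies $[g_0]_\beta\le[g]'_\beta$. Thus $\kappa'_\beta=\kappa_\beta$ unless $\beta$ is an even integer. Put
\[
\Pi(\beta)=\begin{cases}
(\kappa_\beta'/\kappa_\beta)\,(1+p/2)^{\beta/(2\beta+1)},&q>q_\beta,\\[1mm]
\big(1+p\{(\beta+1)(q\wedge\frac12)-q\beta\}\big)^{q\beta/(\beta+1)},&q\le q_\beta.
\end{cases}
\]

\begin{theorem}\label{thm:price}
\begin{itemize}
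\item[(a)] For every rate-adaptive $\hat b$ and every non-degenerate class $\Sigma(\beta,\LL)$,
\[
\liminf_{t\to\infty}\frac{\RR_t(\hat b;\beta,\LL)}{\RR_t^*(\beta,\LL)}\ge\Pi(\beta)>1 .
\]
\item[(b)] Let $\Sigma(\beta_i,\LL_i)$, $1\le i\le J$, be non-degenerate, with $\beta_1<\dots<\beta_J$ and $q>q_{\beta_1}$. For every $\eps>0$, there is a rate-adaptive $\check b$ such that
\[
\limsup_{t\to\infty}\frac{\RR_t(\check b;\beta_i,\LL_i)}{\RR_t^*(\beta_i,\LL_i)}\le\Pi(\beta_i)+\eps,\qquad1\le i\le J .
\]
\end{itemize}
\end{theorem}

\begin{remark}
For the risk of \cite{AS18} and $\beta\notin2\mathbb N$, the price of adaptation is thus exactly $(3/2)^{\beta/(2\beta+1)}$. This contrasts with the weighted $L^2$-risk, where adaptation is free \cite{Dal05}. Two questions are not settled here. For $q\le q_\beta$, we only prove that $\Pi(\beta)$ is a lower bound. We also do not determine whether one estimator can attain $\Pi(\beta)$ for a continuum of pairs $(\beta,\LL)$.
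\end{remark}

\appendix
\section{Proofs of the upper bounds}
\subsection{Preliminaries}
The duality in the next lemma is that of \cite{Don94}. We prove the version with smooth, compactly supported functions that we need.

\begin{lemma}[Optimal recovery]\label{lem:or}
Let $(|\cdot|,\kappa)$ be $([\cdot]_\beta,\kappa_\beta)$ or $([\cdot]'_\beta,\kappa'_\beta)$, and let $\eps>0$.
\begin{itemize}
\item[(a)] There are $K\in C_c^\infty(\R)$ and $B>0$ with $B+\|K\|_2\le\kappa+\eps$ and $|\int Kg-g(0)|\le B|g|$ whenever $|g|<\infty$.
\item[(b)] There is an even $\phi\in C_c^\infty(\R)$ with $\int\phi=0$, $|\phi|<1$, $\|\phi\|_2<1$ and $\kappa-\eps<\phi(0)\le\|\phi\|_\infty<\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Define $\kappa(R)$ like $\kappa$, for functions on $[-R,R]$. A function with $|g|\le1$ on this interval is a polynomial of degree at most $\beta$ plus a remainder bounded in H\"older norm. The constraint $\|g\|_2\le1$ bounds the polynomial, so the feasible set is compact in $C^m[-R,R]$. A diagonal argument gives $\kappa(R)\downarrow\kappa<\infty$.

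We have $|g(0)|\le\kappa(R)\max(|g|,\|g\|_2)$. By the Hahn--Banach theorem, $g(0)=\Lambda(g)+\int K_0g$ with $K_0\in L^2[-R,R]$, $|\Lambda(g)|\le B_0|g|$ and $B_0+\|K_0\|_2\le\kappa(R)$. In particular $\int K_0=1$. Take $\zeta\in C_c^\infty$ with integral one and vanishing moments of orders $1,\dots,m+1$, and put $\zeta_\delta=\delta^{-1}\zeta(\cdot/\delta)$ and $K=K_0*\zeta_\delta$. The function $G=\int K_0(y)g(y+\cdot)\,\d y$ satisfies $|G|\le\|K_0\|_1|g|$. By Taylor's formula,
\[
\Big|\int Kg-\int K_0g\Big|=\Big|\int\zeta_\delta G-G(0)\Big|\le c\delta^\beta|g| .
\]
Since $\|K\|_2\to\|K_0\|_2$ as $\delta\to0$, it remains to take $R$ large and then $\delta$ small.

(b) Take a nearly optimal $g$. Symmetrise it, convolve it with an even smooth probability density of small support, and multiply it by a constant slightly below one. The result is nearly optimal and strictly feasible, and all its derivatives vanish at infinity. Multiply it by $\chi(\cdot/R)$, with $\chi$ even, and then subtract a multiple of $\chi(\cdot/R')/R'$ to make the integral zero. For large $R$ and then large $R'$, both changes are arbitrarily small in $L^2$ and in $C_b^{m+1}$. Finally, translation invariance gives $\|\phi\|_\infty\le\kappa\max(|\phi|,\|\phi\|_2)<\kappa$.
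\end{proof}

\begin{lemma}\label{lem:lin}
Let $K,B$ be as in Lemma \ref{lem:or}(a), let $\tau\ge1$, and define $F$ through \eqref{eq:tuning}. On $\Omega$ and uniformly on $\hat U$,
\begin{equation}\label{eq:hhat}
\hat h\sim h(\rho),\qquad\log(1/\hat h)\sim\frac{\log(t/\rho)}{2\beta+1},\qquad\xi(\hat\rho)\sim\xi(\rho)\asymp(\rho\ell/t)^a .
\end{equation}
If $b\in\Sigma(\beta,\LL')$ for a fixed $\LL'$, then $|F-f|\le c\,\xi(\rho)$ on $\Omega$. If $b\in\Sigma(\beta,\LL)$, then
\[
|f_{\hat h}-f|\le(B+o(1))\xi(\rho)\ \text{ on }\Omega,\qquad|F-f|\le(\kappa+\eps+o(1))\xi(\rho)\ \text{ on }\Omega_{\sqrt\ell}.
\]
\end{lemma}
\begin{proof}
On $\hat U$ we have $\hat\rho\sim\rho$ and $\ell-c\le\log(t/\rho)\le2\ell$. Hence $h(\hat\rho)\asymp(\rho\ell/t)^{1/(2\beta+1)}$ lies within the range of $\GG$, and \eqref{eq:hhat} follows. At these bandwidths the cut-off $\chi$ is inactive. So the bias is at most $B[f]_\beta\hat h^\beta$, and $[f]_\beta\le M$ on $\Sigma(\beta,\LL)$. By Proposition \ref{prop:conc} and \eqref{eq:hhat}, the stochastic error is at most $c\,\xi(\rho)$ on $\Omega$, and at most $(\|K\|_2+o(1))\xi(\rho)$ on $\Omega_{\sqrt\ell}$.
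\end{proof}

We record two properties of the functions in \eqref{eq:tuning}:
\begin{equation}\label{eq:xi}
r^{q-1}\xi(r)=M^{\frac1{2\beta+1}}r^{q-q_\beta}\Big(\frac{2\tau\log(t/r)}{(2\beta+1)t}\Big)^a,\qquad
\frac{\kappa_\beta\,\xi(r)}r\sim D_t\ \text{ for }r\sim\tau^{\frac\beta{\beta+1}}r_t .
\end{equation}
The second uses $\log(t/r_t)\sim(2\beta+1)\ell/(\beta+1)$. For large $t$, the first expression is increasing on $(0,\bar\rho]$ if $q>q_\beta$, and decreasing otherwise. For $\tau=1$, the right-hand side of Theorem \ref{thm:exact} is asymptotic to
\[
R_t=\kappa_\beta\,\bar\rho^{\,q-1}\xi(\bar\rho)\quad\text{if }q>q_\beta,\qquad R_t=r_t^qD_t\quad\text{if }q\le q_\beta .
\]

\subsection{Proofs of the main results}
\begin{proof}[Proof of the upper bound in Theorem \ref{thm:exact}]
Consider \eqref{eq:sharp} on $\Omega_{\sqrt\ell}$. Where $\hat\rho\ge r_t$, we have $(1-o(1))r_t\le\rho\le\bar\rho$. Lemma \ref{lem:lin}, \eqref{eq:ratio} and \eqref{eq:xi} give
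\[
\rho^q|\hat b-b|\le(\kappa_\beta+\eps+o(1))\rho^{q-1}\xi(\rho)\le(1+\eps/\kappa_\beta+o(1))R_t .
\]
Where $\hat\rho<r_t$, we have $\rho\le(1+o(1))r_t$. For $|x|>A$, $b(x)\sgn(x)$ lies in $[-\CC(1+|x|),0]$. Thus $|\hat b(x)-b(x)|\le\CC|x|/2+c$ at all such points, and by \eqref{eq:tail},
\[
\rho^q|\hat b-b|\le\rho^q\Big(\frac\CC{4\gamma}\log\frac1\rho+c\Big)\le(1+o(1))r_t^qD_t .
\]
Here we used that the middle expression increases in $\rho$ near zero. For $q>q_\beta$, $r_t^qD_t=r_t^{q-q_\beta}E_t=o(R_t)$.

On $\Omega\setminus\Omega_{\sqrt\ell}$, an event of probability $o(1)$, the same argument bounds the loss by $cR_t$. As $\Omega^c$ is negligible and $\eps$ is arbitrary, $\RR_t^*\le(1+o(1))R_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Work on $\Omega$ and fix $x\in\hat U$. Since $\log(1/h)\le2\ell$, Proposition \ref{prop:conc} gives $f_h(x)\in I_h(x)$ for all $h\in\GG$. Projecting a number $d$ onto $I_h(x)$ therefore gives a number between $d$ and $f_h(x)$. By induction and \eqref{eq:local},
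\begin{equation}\label{eq:noover}
|\tilde f(x)|\le\max_{h\in\GG}|f_h(x)|\le\|K\|_1\sup_{|y-x|\le\ell^{-4}}|f(y)|\le c\ell\rho(x).
\end{equation}
Let $h^*\in\GG$ be nearest to $(\rho(x)\ell/t)^{1/(2\beta+1)}$. For $h\le h^*\le t^{-1/(2\beta+2)}$, Taylor's formula and the rapid decay of $K$ give
\[
|f_h(x)-f(x)|\le ch^\beta+c(h\ell^4)^{\beta+1}\le c(h^*)^\beta ,
\]
the second term accounting for the cut-off. After the projection onto $I_{h^*}(x)$, the distance to $f(x)$ is at most $2w_{h^*}(x)+c(h^*)^\beta$. Every later projection moves towards a point within $c(h^*)^\beta$ of $f(x)$, and so preserves this bound. Hence
\begin{equation}\label{eq:ftilde}
|\tilde f-f|\le c(\rho\ell/t)^a\quad\text{on }\hat U .
\end{equation}
With \eqref{eq:ratio} and \eqref{eq:noover}, we obtain $|\tilde b-b|\le c\min\{\rho^{-q_\beta}(\ell/t)^a,\ell\}$ on $\hat U$. For $q\ge q_\beta$, use the first term and $\rho\le c$. For $q<q_\beta$, bound the minimum by the geometric mean with weights $q/q_\beta$ and $1-q/q_\beta$, which equals $\rho^{-q}\psi_t(\beta)$. The complements of $\hat U$ and $\Omega$ are negligible.
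\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:price}(b)]
We correct $\tilde f$ when the data show structure at one of $J$ scales. Fix $\eps\in(0,1)$ and write $a_i=\beta_i/(2\beta_i+1)$. For the $i$-th class, take $K^i,B_i$ from Lemma \ref{lem:or}(a) for $[\cdot]'_{\beta_i}$. Define $F_i,\hat h_i,\xi_i$ through \eqref{eq:tuning} with $\tau=1+p/2$. Let $\bar F_i=\hat f_{H_i}$ be the estimator with kernel $K^i$ and the bandwidth $H_i\in\GG$ nearest to $\ell^4t^{-1/(2\beta_i+1)}$.

Put $\hat V=\{\hat\rho\ge1/\ell\}$. Say that $i$ is \emph{flagged} if, at some point of $\hat V$,
\[
|F_i-\bar F_i|>(\|K^i\|_2+\eps)\,\xi_i(\hat\rho)\qquad\text{or}\qquad|\tilde f-\bar F_i|>t^{-a_i}/\ell .
\]
If no index is flagged, let $\check f=\tilde f$. Otherwise \emph{select} the smallest flagged $i$. On $\hat V$, let $\check f$ be the projection of $F_i$ onto $[\tilde f-\ell t^{-a_i},\tilde f+\ell t^{-a_i}]$, and off $\hat V$ let $\check f=\tilde f$. Put $\check b=T[\check f]$.

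On $\Omega$, we have $V:=\{\rho\ge2/\ell\}\subseteq\hat V\subseteq\{\rho\ge1/(2\ell)\}$, and on $\hat V$,
\begin{equation}\label{eq:ref}
|\bar F_i-f_{H_i}|\le c\ell^{-3/2}t^{-a_i},\qquad\xi_i(\rho)\ge t^{-a_i}/c .
\end{equation}
If $i$ is selected, then $\|(\check b-\tilde b)\rho^q\|_\infty\le c\ell^2t^{-a_i}$. Now let $b\in\Sigma(\beta,\LL)$ for arbitrary $\beta,\LL$.

\medskip\noindent\textbf{Case 1: $\beta_i>\beta$.}
Selecting $i$ changes the loss of $\tilde b$ by at most $c\ell^2t^{-a_i}=o(\psi_t(\beta))$.

\medskip\noindent\textbf{Case 2: $\beta_i<\beta$.}
The kernel $K^i$ reproduces all polynomials of degree at most $\beta_i$, since their seminorm $[\cdot]'_{\beta_i}$ vanishes. So the biases of $F_i$ and $\bar F_i$ are $O(t^{-a_i-\delta})$ for some $\delta>0$. By \eqref{eq:ftilde}, so is $\tilde f-f$. Let $u_i=p(\frac12-a_i)\ell=(\tau-1)\ell/(2\beta_i+1)$. On $\hat V$, \eqref{eq:hhat} gives $\log(1/\hat h_i)+u_i\sim\tau\ell/(2\beta_i+1)$. On $\Omega_{u_i}$, the stochastic error of $F_i$ is thus at most $(\|K^i\|_2+o(1))\xi_i(\hat\rho)$. Together with \eqref{eq:ref}, this shows that $i$ is not flagged on $\Omega_{u_i}$. The event that $i$ is selected therefore contributes at most
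\[
c\big(\psi_t(\beta)+\ell^2t^{-a_i}\big)^p\,\ell^4t^{-p(1/2-a_i)}+O(t^{-p})=o(\psi_t(\beta)^p)
\]
to the $p$-th moment of the loss.

\medskip\noindent\textbf{Case 3: $\beta_i=\beta$.}
On $\Omega$, both $F_i$ and $\tilde f$ are within $c(\rho\ell/t)^a$ of $f$ on $\hat U$. If $i$ is selected, the projection is therefore inactive, $\check f=F_i$ on $\hat V$, and the loss is $O(\psi_t(\beta))$.

\medskip
The three cases show that $\check b$ is rate-adaptive. Now let $(\beta,\LL)=(\beta_i,\LL_i)$, and drop the index $i$. Apart from negligible events, the loss is $O(\psi_t(\beta))$, so it suffices to bound it with probability $1-o(1)$. We may assume that no index below $i$ is flagged. Off $V$, the weighted error is at most $(c\ell^{q_\beta-q}+o(1))\psi_t(\beta)=o(\psi_t(\beta))$. If $i$ is flagged, Lemma \ref{lem:lin} gives $|\check f-f|\le(\kappa'_\beta+\eps+o(1))\xi(\rho)$ on $V$.

Suppose that $i$ is not flagged. By Case 1, it suffices to consider $\tilde f$. Let $x_0$ maximise $|f_H-f|/\xi(\rho)$ over the compact set $V$. This point is deterministic. Lemma \ref{lem:one}(b) with $u=\sqrt\ell$ and a union bound over $\GG$ show that $|F-f_{\hat h}|(x_0)=o(\xi(\rho(x_0)))$ with probability $1-o(1)$. At $x_0$, we then have
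\[
|f_H-f|\le|f_H-\bar F|+|\bar F-F|+|F-f_{\hat h}|+|f_{\hat h}-f|\le(\|K\|_2+\eps+B+o(1))\,\xi(\rho).
\]
By the choice of $x_0$, the resulting bound on $|f_H-f|$ holds on all of $V$. The absence of the flag and \eqref{eq:ref} give $|\tilde f-f_H|=o(\xi(\rho))$ on $V$. Hence $|\tilde f-f|\le(\kappa'_\beta+2\eps+o(1))\xi(\rho)$ there.

In both situations, \eqref{eq:ratio} and \eqref{eq:xi} bound the loss by $(\kappa_\beta'+2\eps+o(1))\bar\rho^{\,q-1}\xi(\bar\rho)$. This is $\tau^a(\kappa'_\beta+2\eps)/\kappa_\beta+o(1)$ times $R_t$. Theorem \ref{thm:exact} and a renaming of $\eps$ finish the proof.
\end{proof}

\section{Proofs of the lower bounds}
\subsection{Preliminaries}
Let $\Sigma(\beta,\LL)$ be non-degenerate. We identify drifts with their invariant densities. The drift of a mixture of densities is a pointwise weighted average of their drifts, so mixtures preserve the constraints defining $\Sigma$.

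Since $\gamma<\CC(1+A)$, there is a smooth $b_\circ$ with $b_\circ(x)=-\gamma\sgn(x)$ for $|x|\ge A$ and $|b_\circ|\le\CC'(1+|x|)$ for some $\CC'<\CC$. Its invariant density $\rho_\circ\asymp\e^{-2\gamma|x|}$ has bounded derivatives of all orders.

\begin{lemma}\label{lem:interior}
For $\eps>0$, there are $\LL_*<\LL$, $\gamma_*>\gamma$ and $b_*\in\Sigma(\beta,\LL_*)$ with the following properties: $b_*(x)\sgn(x)\le-\gamma_*$ for $|x|>A$, the density $\rho_*$ has bounded derivatives of all orders, and $\|\rho_*\|_\infty>\bar\rho-\eps$.
\end{lemma}
\begin{proof}
Take a density in the class whose maximum is close to $\bar\rho$. Mix it with a small multiple of a density from $\Sigma(\beta,\LL')$, $\LL'<\LL$, and with a much smaller multiple of $\rho_\circ$. The mixture lies in $\Sigma(\beta,\LL'')$ for some $\LL''<\LL$. By \eqref{eq:tail}, the weight of $b_\circ$ in its drift is bounded away from zero. So the growth condition holds with some $\CC''<\CC$.

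Convolve with a smooth probability density supported in $[-\delta,\delta]$. The constraints then hold with parameters $(\LL'',(1+\delta)\CC'',A+\delta,\gamma)$. Finally, replace the resulting density $\rho$ by $\varsigma\rho(\varsigma\,\cdot)$, where $\varsigma=1+\delta/A$. The parameters become $(\varsigma^{\beta+2}\LL'',\varsigma^2(1+\delta)\CC'',A,\varsigma\gamma)$, and a small $\delta$ gives the claim.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of the lower bound in Theorem \ref{thm:exact} and of Theorem \ref{thm:price}(a)]
Write $\psi_t(\beta)=t^{-\lambda(\beta)+o(1)}$, so that $\lambda(\beta)=\min\{a,q\beta/(\beta+1)\}$ increases strictly to $q\wedge\frac12$ as $\beta\to\infty$. Put $\omega=1/(2\beta+1)$ if $q>q_\beta$, and $\omega=1/(\beta+1)$ otherwise.

For Theorem \ref{thm:exact}, let $\tau=1$ and use the seminorm $[\cdot]_\beta$. For Theorem \ref{thm:price}(a), let
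\begin{equation}\label{eq:tau}
\tau=1+p\big(q\wedge\tfrac12-\lambda(\beta)\big)/\omega>1 ,
\end{equation}
and use $[\cdot]'_\beta$ if $q>q_\beta$ and $[\cdot]_\beta$ otherwise. Note that $\tau=1+p/2$ in \eqref{eq:tau} for $q>q_\beta$, and that $\Pi(\beta)=\tau^{q\beta/(\beta+1)}$ for $q\le q_\beta$.

Fix a small $\eps>0$, and take $\phi$ from Lemma \ref{lem:or}(b) and $\rho_*$ from Lemma \ref{lem:interior}. For $\beta\in\mathbb N$, fix $z$ with $\|\phi^{(\beta)}+z\|_\infty<1$, taking $z=0$ if the seminorm is $[\cdot]_\beta$. Then $|z|<1$, since $\phi$ has compact support.

\medskip\noindent\textbf{Step 1: The reference drift.}
We construct $b_0$, a level $r$ and an interval $I=[x_t-\ell^{-3},x_t+\ell^{-3}]$ such that:
\begin{itemize}
\item[(i)] $b_0\in\Sigma(\beta,\LL_0)$ for a fixed $\LL_0<\LL$, and each derivative of $\rho_0$ is bounded uniformly in $t$;
\item[(ii)] $\rho_0\sim r$ on $I$, and, if $\beta\in\mathbb N$, $\rho_0^{(\beta+1)}=z\LL+o(1)$ on $I$.
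\end{itemize}

\emph{Let $q>q_\beta$.} Take for $x_t=x_*$ a maximiser of $\rho_*$. Then $b_*(x_*)=0$, and so $|x_*|<A$. If $\beta\notin\mathbb N$, put $\rho_0=\rho_*$.

If $\beta\in\mathbb N$, let $n=\beta+1$ and $z_0=\rho_*^{(n)}(x_*)/\LL\in(-1,1)$. For each $\eta>0$, there is $\vartheta\in C_c^\infty$ with $\int\vartheta=0$, $\vartheta^{(n)}(0)=1$ and $-\eta\le\vartheta^{(n)}\le1+\eta$. Indeed, take $\chi(\cdot/s)$ for small $s$, cancel its moments of orders $0,\dots,n$ by a smooth correction of size $O(s)$ supported in $[1,2]$, and integrate $n$ times. Put
\[
\rho_0=\rho_*+(z-z_0)\LL\,\delta^n\vartheta((\cdot-x_*)/\delta).
\]
On the support of the correction, $|\rho_0^{(n)}|/\LL\le\max(|z|,|z_0|)+2\eta+O(\delta)$. The lower derivatives change by $O(\delta)$. So (i) and (ii) hold for small fixed $\eta$ and $\delta$.

In both cases we may assume that $r:=\rho_0(x_*)>\bar\rho-\eps$ and $|b_0(x_*)|<\CC$.

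\emph{Let $q\le q_\beta$.} Put $r=\tau^{\beta/(\beta+1)}r_t$. For a small fixed $\eta>0$, define $x_t>A$ by $\eta\rho_\circ(x_t)=r$. Then $\CC x_t\sim2D_t$, so the drift $b_\circ-D_t\chi(\ell^2(\cdot-x_t))$ lies in $\Sigma$. Its invariant density $\rho_{\circ,t}$ is $(1+O(1/\ell))\rho_\circ$. Each derivative of $\rho_{\circ,t}$ is bounded uniformly in $t$, and within distance $\ell^{-2}$ of $x_t$ it is at most $r$ times a power of $\ell$. Put
\[
\rho_0=(1-\eta)\rho_*+\eta\rho_{\circ,t}.
\]
Then (i) holds for small $\eta$. On $I$, we have $\rho_*=O(r^{\gamma_*/\gamma})$ and $|b_*|\le c\ell$. Moreover, the derivatives of $\rho_*$ vanish at infinity, because $\rho_*$ does and all its derivatives are bounded. This gives (ii), with $z=0$, and $b_0\sim-D_t$ on $I$.

\medskip\noindent\textbf{Step 2: Construction of the hypotheses.}
Let $h=h(r)$ and $\xi=\xi(r)$ as in \eqref{eq:tuning}. Put $N=\lfloor h^{-1}\ell^{-5}\rfloor$ and $y_j=x_t+jh\ell$, so that $\log N\sim\log(t/r)/(2\beta+1)\sim\omega\ell$. The primitive $\Phi=\int_{-\infty}^\cdot\phi$ is odd and compactly supported. Define
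\[
\rho_\theta=\rho_0+\sum_{j=1}^N\theta_jG_j,\qquad G_j=2\xi h\,\Phi((\cdot-y_j)/h),\qquad b_\theta=\frac{\rho_\theta'}{2\rho_\theta},
\]
with $\theta\in\{-1,1\}^N$ for Theorem \ref{thm:exact} and $\theta\in\{0,1\}^N$ for Theorem \ref{thm:price}(a). The $G_j$ have integral zero and disjoint supports in $I$. Since $\xi/r=O(\ell)$, we have $\|G_j\|_\infty/r=O(h\ell)$, so $\rho_\theta$ is a density. On the support of $G_j$,
\begin{equation}\label{eq:diff}
b_\theta-b_0=\theta_j\frac{G_j'/2-b_0G_j}{\rho_\theta}=\theta_j\frac\xi r\Big(\phi\Big(\frac{\cdot-y_j}h\Big)+o(1)\Big).
\end{equation}

We check that $b_\theta\in\Sigma$. If $q>q_\beta$, then $I\subset(-A,A)$ and $b_\theta-b_0=o(1)$, which suffices. If $q\le q_\beta$, then \eqref{eq:xi} gives $|b_\theta-b_0|\le(\|\phi\|_\infty/\kappa_\beta+o(1))D_t$. As $\|\phi\|_\infty<\kappa_\beta$, $b_0\sim-D_t$ and $\CC x_t\sim2D_t$, we get $-\CC(1+x)\le b_\theta(x)\le-\gamma$ on $I$.

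Next, the derivatives of $\rho_\theta-\rho_0$ up to order $m+1$ are $o(1)$, so only $[\rho_\theta']_\beta$ remains to be checked. If $\beta\in\mathbb N$, then on the support of $G_j$,
\[
\rho_\theta^{(\beta+1)}=\LL\big(z+\theta_j\phi^{(\beta)}((\cdot-y_j)/h)\big)+o(1),
\]
whose modulus is below $\LL$. If $\beta\notin\mathbb N$, consider the H\"older quotient of $\rho_\theta^{(m+1)}$ at two points. If their distance exceeds $h\sqrt\ell$, the perturbation contributes $o(1)$ and $\rho_0$ at most $\LL_0$. Otherwise at most one $G_j$ is involved, which contributes at most $\LL[\phi]_\beta<\LL$, while $\rho_0$ contributes $o(1)$ by (i). Thus $b_\theta\in\Sigma(\beta,\LL)$.

\medskip\noindent\textbf{Step 3: Likelihood ratios.}
Write $\P_\theta$ for the law of the observed path under $b_\theta$. By Girsanov's theorem \cite[Ch.~7]{LS01}, with $\Delta=b_{\theta'}-b_\theta$ and $W$ the driving Brownian motion under $\P_\theta$,
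\begin{equation}\label{eq:gir}
\log\frac{\d\P_{\theta'}}{\d\P_\theta}=\log\frac{\rho_{\theta'}}{\rho_\theta}(X_0)+\int_0^t\Delta(X_s)\,\d W_s-\frac12\int_0^t\Delta^2(X_s)\,\d s .
\end{equation}
The first term is $o(1)$. Suppose that $\theta$ and $\theta'$ differ only in coordinate $j$. Lemma \ref{lem:one}(a) and \eqref{eq:diff} show that, with $\P_\theta$-probability $1-O(t^{-3})$,
\begin{equation}\label{eq:qv}
\int_0^t\Delta^2(X_s)\,\d s\sim(\theta_j'-\theta_j)^2v,\qquad v:=2\tau\|\phi\|_2^2\log N .
\end{equation}
Here we used $t\xi^2h/r=t\nu(r)^2/r\sim2\tau\log N$. Since $\Phi(0)=0$, we also have
\begin{equation}\label{eq:gap}
\rho_\theta(y_j)=\rho_0(y_j)\sim r,\qquad b_\theta(y_j)=b_0(y_j)+\theta_j\,\xi\phi(0)/\rho_0(y_j).
\end{equation}

\medskip\noindent\textbf{Step 4: The minimax bound.}
Let $\tau=1$ and $\theta\in\{-1,1\}^N$. Let $Y_j$ be the martingale in \eqref{eq:gir} when $\theta'$ arises from $\theta$ by flipping coordinate $j$. The $Y_j$ are pairwise orthogonal, because their integrands have disjoint supports, and $\langle Y_j\rangle_\infty=\infty$ by ergodicity. Knight's theorem \cite[Theorem V.1.9]{RY99} states that then $Y_j=\tilde W_j(\langle Y_j\rangle)$ for independent Brownian motions $\tilde W_j$.

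By \eqref{eq:qv} and $N\le t^2$, we have $\langle Y_j\rangle_t\sim4v$ for all $j$ simultaneously, with probability $1-o(1)$. The reflection principle and a union bound give $\max_j|Y_j(t)-\tilde W_j(4v)|=o_\P(\ell)$. Consequently,
\[
\max_j\Big(Y_j(t)-\frac12\langle Y_j\rangle_t\Big)=\sqrt{8v\log N}-2v+o_\P(\ell)=2v\Big(\frac1{\|\phi\|_2}-1\Big)+o_\P(\ell)\longrightarrow\infty
\]
in probability, uniformly in $\theta$. With probability tending to one, the true $\theta$ therefore does not maximise the likelihood. Under the uniform prior, maximum likelihood has the largest probability of recovering $\theta$. Hence every rule fails with average probability $1-o(1)$.

Apply this to the rule $\hat\theta_j=\sgn(\hat b(y_j)-b_0(y_j))$ for an arbitrary estimator $\hat b$. By \eqref{eq:gap}, a failure forces a loss of at least $(1-o(1))\phi(0)r^{q-1}\xi(r)$. Using \eqref{eq:xi} and letting $\eps\to0$, we get $\RR_t^*\ge(1-o(1))R_t$. This completes the proof of Theorem \ref{thm:exact}.

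\medskip\noindent\textbf{Step 5: The bound for rate-adaptive estimators.}
Let $\tau$ be given by \eqref{eq:tau}, and let $\hat b$ be rate-adaptive. Since $\|\phi\|_2<1$, there are numbers
\[
\max\{0,(\tau\|\phi\|_2^2-1)\omega\}<\alpha_1<\alpha_2<(\tau-1)\omega .
\]
By \eqref{eq:tau}, there is $\beta'$ with $p(\lambda(\beta')-\lambda(\beta))>\alpha_2$. By (i), $b_0\in\Sigma(\beta',\LL')$ for a fixed $\LL'$. Consider the event
\[
\mathcal A=\Big\{\max_j|\hat b(y_j)-b_0(y_j)|>\eps\xi/r\Big\}.
\]
Since $r^{q-1}\xi=t^{-\lambda(\beta)+o(1)}$, rate-adaptivity and Markov's inequality give $\P_0(\mathcal A)\le t^{-\alpha_2}$.

Let $\mathbf e_j$ be the $j$-th unit vector, $Z_j=\d\P_{\mathbf e_j}/\d\P_0$ and $\bar Z=N^{-1}\sum_jZ_j$. By \eqref{eq:gir} with $\theta=\mathbf e_j$, $\theta'=0$, and by \eqref{eq:qv}, we have $\log Z_j=v/2+o_\P(\ell)$ under $\P_{\mathbf e_j}$. Hence $Z_j/N\le t^{\alpha_1}/2$ with probability $1-o(1)$.

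For $i\neq j$, the supports of $G_i$ and $G_j$ are disjoint. Substituting $\d W_s=\d X_s-b_\theta(X_s)\,\d s$ in \eqref{eq:gir} then shows that $Z_i=\d\P_{\mathbf e_i+\mathbf e_j}/\d\P_{\mathbf e_j}$. So $Z_i$ has mean one under $\P_{\mathbf e_j}$, and Markov's inequality gives $\P_{\mathbf e_j}(\bar Z>t^{\alpha_1})=o(1)$, uniformly in $j$. It follows that
\[
\frac1N\sum_j\P_{\mathbf e_j}(\mathcal A)\le t^{\alpha_1}\P_0(\mathcal A)+\frac1N\sum_j\P_{\mathbf e_j}(\bar Z>t^{\alpha_1})=o(1).
\]
Thus $\P_{\mathbf e_j}(\mathcal A^c)\to1$ for some $j=j(t)$. On $\mathcal A^c$, by \eqref{eq:gap}, the loss under $b_{\mathbf e_j}$ is at least $(\phi(0)-\eps-o(1))r^{q-1}\xi(r)$. Divide by $R_t$, use \eqref{eq:xi} and let $\eps\to0$. The resulting lower bound is $\tau^a\kappa'_\beta/\kappa_\beta$ if $q>q_\beta$, and $\tau^{q\beta/(\beta+1)}$ otherwise. In both cases it equals $\Pi(\beta)$.
\end{proof}

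\end{document}
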